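# The 190 orientable octahedral manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heard, Pervova and Petronio state that the orientation-reversing face pairings of an octahedron give 191 manifolds. The correct number is 190: their list contains L(5,2), which does not occur. We prove this, together with every other entry of their classification, without software, censuses, canonical decompositions or quantum invariants.

## 1. Introduction

Glue the faces of the octahedron O in pairs by orientation-reversing simplicial maps, and remove open stars of the non-manifold points. Call the result M. A *pattern* is a gluing up to the 48 symmetries of O.

**Theorem.** The numbers of patterns and of homeomorphism types are as follows.

| ∂M | patterns | hyperbolic | non-hyperbolic | total |
|---|---|---|---|---|
| ∅ | 37 | 0 | **16** | **16** |
| Σ₁ | 81 | 9 | 21 | 30 |
| Σ₁⊔Σ₁ | 9 | 2 | 5 | 7 |
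| Σ₂ | 113 | 63 | 16 | 79 |
| Σ₂⊔Σ₁ | 2 | 2 | 0 | 2 |
| Σ₃ | 56 | 56 | 0 | 56 |
| total | 298 | 132 | **58** | **190** |

**Previous work.** The main theorem of [HPP] is this table with 17, 59 and 191 in place of the bold entries. It is therefore false as stated, and we prove the corrected form. The correction is complete by the end of §5.

The only earlier proof I know is that of [HPP]; see also [P]. It uses a computer enumeration, the census [FMP], the programs Orb, Snap and 3-Manifold Recognizer, and Turaev–Viro invariants. It also uses a long normal-curve argument that is only outlined.

**What is new.** Apart from the correction, three ideas replace that machinery.

1. One construction, a book of I-bundles, describes all 118 patterns with an edge of valence one.
2. Eleven triples of numbers and two regular octahedra give the metrics on all 119 compact hyperbolic examples.
3. The shortest return paths and Whitehead's wave argument recover the pattern from each of these manifolds.

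In particular, the 56 patterns of genus three are never listed. Finite checks remain. They consist of tracing cycles in the cube graph, taking Fox derivatives, and substituting the eleven triples in a cosine law. I did them by hand, not by machine, and the tables record the results.

**Standard results used.** Write P = ℝP³, L = L(3,1), and ST for the solid torus. Write D(m,n), An(n), Mö(n) for Seifert spaces over the disc, annulus and Möbius band with exceptional fibres of the indicated orders.

* **(F1)** Geometrization and rigidity [AFW]. A closed orientable manifold with group ℤ/2 or ℤ/2∗ℤ/3 is P or P#L. Among compact orientable manifolds with toral boundary, a hyperbolic one is determined by its group, and exactly two have group ⟨w,p | w³=p³⟩, namely the two spaces D(3,3). A homeomorphism of finite-volume hyperbolic manifolds with geodesic boundary is isotopic to an isometry.
* **(F2)** The characteristic (JSJ) submanifold is unique up to isotopy. In a book of I-bundles whose pages have χ<0 and whose bindings have total degree three, it consists of the pages and bindings [CM].
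* **(F3)** Suppose an ideal triangulation has positive dihedral angles, with sum 2π around each edge and at most π at each vertex of each tetrahedron. Then the manifold is hyperbolic [L, Theorem 2.2].

Facts about truncated tetrahedra are recalled in §7.

## 2. Notation and the number of patterns

Let A₀A₁, B₀B₁, C₀C₁ be the axes of O. Give the face AᵢBⱼCₖ the number i+2j+4k and the parity of i+j+k. Its sides a, b, c are opposite its vertices A, B, C. Thus 4c is a side of face 4, and 04 is the edge between faces 0 and 4. The dual graph is the cube.

A gluing from face u to face v permutes the three letters.

* For opposite parities it is the identity, a→b→c→a, or the inverse. We write uv°, uv+, uv−.
* For equal parities it is the transposition fixing a, b or c. We write uva, uvb, uvc.

A *fold* is a gluing uv° of adjacent faces. Folds correspond to edge classes of valence one.

To trace an edge class, alternately cross an edge (–) and apply a gluing (∼). This gives curves on a genus-four handlebody. Attaching 2-handles along them and capping spheres gives M, and the edges are the cocores of the 2-handles. So the gluings generate π₁M and the edge classes are its relators. In group words, capitals denote inverses.

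For example, in 07° 16° 25° 34+ the cycle 0a–1a∼6a–7a∼0a equates the first two generators. The other two cycles of valence two show that the first three generators equal one element p, with p²=1. The last cycle gives (tp)³=1, where t is the fourth generator. The group is ℤ/2∗ℤ/3.

A class of n vertices meeting e ends of edge classes has a link with χ=e−n. This determines ∂M. Let E be the number of edge classes.

If E=1, there is one vertex class and ∂M=Σ₃. If E=2 and there is one vertex class, ∂M=Σ₂. If E=2 and there are more, the quotient 1-skeleton is a loop with a pendant edge, since it contains a closed walk of length three. The pendant vertex has n≤2 and 1−n even, so n=1. Hence one edge class consists of the four edges at a vertex, and ∂M=Σ₂⊔Σ₁.

**Lemma 1.** There are 298 patterns, of which 180 have no fold.

*Proof.* We apply Burnside's lemma. An involution exchanging two faces preserves all three gluings between them if it preserves orientation, and exactly one otherwise. Two free orbits of size n can be glued equivariantly in 3n ways. These observations give the following numbers of invariant gluings.

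| symmetry | number | all | without folds |
|---|---|---|---|
| identity | 1 | 105·81=8505 | 4656 |
| half-turn, vertex axis | 3 | 81+324+108 | 81+270+77 |
| half-turn, edge axis | 6 | 81+324+108 | 36+194+80 |
| central inversion | 1 | 1+36+108 | 1+30+75 |
| coordinate reflection | 3 | 1+36+108 | 86 |
| other reflection | 6 | 3·7 | 2·6 |
| order 3 | 8 | 3·9 | 3·7 |
| order 6 | 8 | 1 | 1 |
| order 4, rotation | 6 | 9+12 | 9+11 |
| order 4, other | 6 | 9+12 | 9+9 |

Here 4656 = 8505−12·405+42·27−44·3+9, by inclusion–exclusion over matchings of the cube. The weighted sums are 14304=48·298 and 8640=48·180. ∎

## 3. The 118 patterns with a fold

Let the fold be 67°. Its 2-handle cancels a 1-handle. The remaining planar diagram has double edges 23 and 45, and single edges 01, 02, 13, 04, 15.

This diagram arises from three theta-graphs T₀, T₁, T₂, on the pairs 01, 23, 45, by two band sums. One band joins the b-strands of T₀ and T₁. The other joins the c-strands of T₀ and T₂.

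Ignore the bands at first. The remaining gluings arrange the Tᵢ in circuits. Each circuit is a triangle bundle over the circle with monodromy m∈ℤ/3, which we call a *binding*. Its strands form three longitudes if m=0. If m=±1 they form one (3,±1)-curve, and we call the binding *twisted*.

Attach an annulus to each of these curves. Join the free ends by the two bands, and cap the free boundary circles with discs. The resulting surfaces are the *pages*. Then M is the union of the bindings and the orientable I-bundles over the pages, with spheres capped.

Orient the circuits. A band is *coherent*, meaning that it respects these orientations, exactly when one of its two thetas is traversed towards its higher-numbered face and the other towards its lower-numbered face.

An untwisted binding together with a disc page is a ball. It can be replaced by discs capping its other two curves, joined by a 1-handle. Annulus and Möbius pages extend the Seifert fibrations of the bindings. These rules give the table below.

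In the table, m belongs to the longest circuit, and m₀ to T₀ when it forms a circuit alone. The letters j and j′ name the strands of T₀ whose curves contain the feet of the bands on T₁ and T₂. By symmetry we omit the circuits (02)(1).

| circuits | condition | manifolds |
|---|---|---|
| (0)(1)(2) | m₀=0 | S³, L, L#L, L#−L |
| | m₀≠0 | L, both D(3,3), K₁, K₂ |
| (01)(2) | m≠0 | L, both D(3,3), D(2,3), K₃, K₄ |
| | m=0, j=b | S³, L, P, P#L |
| | m=0, j=c | S²×S¹, ST, L#ST |
| | m=0, j=a | S²×S¹, ST, An(3), Mö(3) |
| (12)(0) | m₀=0 | S²×S¹, ST, L#ST |
| | m₀≠0, m=0 | L, D(2,3), L#ST |
| | m₀≠0, m≠0 | both D(3,3), K₃, K₄ |
| (012) | m≠0 | L, D(2,3), K₅, K₆ |
| | m=0, jj′=bc | S³, P, P#P |
| | m=0, jj′=bb, cc, cb | S²×S¹, ST, P#ST |
| | m=0, jj′=ba, ac | S²×S¹, ST, An(2), Mö(2) |
| | m=0, jj′=aa, ab, ca | K₇, K₈ |

Each Kᵢ has boundary Σ₂ and a single page:

* K₁, K₂: a pair of pants on three twisted bindings, with chiralities all equal or not.
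* K₃, K₄: a twice-punctured projective plane on two twisted bindings, with equal or opposite chiralities.
* K₅, K₆: a punctured torus or a punctured Klein bottle on one twisted binding.
* K₇, K₈: a pair of pants on one untwisted binding, with its three oriented boundary curves all in the same direction or not.

By (F2) these data are topological invariants. So the Kᵢ are eight distinct non-hyperbolic manifolds.

We now count the patterns by boundary type.

**Closed.** Up to symmetry, two folds are 45° 67°, 01° 67° or 01° 37°, and in each case we trace the 27 completions. The closed cases with exactly one fold are read from the table. The result is the following 27 patterns.

| M | patterns |
|---|---|
| S³ | 01° 23° 45° 67°; 02° 13° 45° 67°; 07° 13° 26° 45° |
| P | 03b 12b 45° 67°; 01° 37° 24b 56b |
| L | 45° 67° with 01+ 23°, 02° 13+ or 02+ 13−; 07± 13° 26° 45°; 01° 37° with 25° 46±, 25+ 46+ or 25− 46−; 67° with 01+ 25+ 34+ or 02+ 15± 34− |
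| S²×S¹ | 02+ 13+ 45° 67°; 01° 67° with 24b 35b or 25+ 34+; 01° 37° with 25+ 46− or 25− 46+; 02− 15+ 34− 67° |
| P#P | 03b 14c 25− 67° |
| P#L | 03b 12b 45+ 67° |
| L#L, L#−L | 01° 23+ 45± 67° |

**Genus two.** Here the fold is unique, so we count modulo its stabiliser, which has order four.

* The circuits (0)(1)(2) give 3 choices of chiralities.
* The circuits (01)(2) give 3 relative rotations times 2 relative chiralities, hence 6 patterns.
* The circuits (12)(0) give 01+ with two different letters on 24 and 35. These form 4 patterns.
* For (012), fix the cyclic order, which leaves one involution. If m=0 there are 12 gluings, 2 of them symmetric, hence 7 patterns.
* For (012) with m≠0, the feet of the bands are linked in 5 of their 18 positions. There is one free boundary circle exactly when the bands are linked and not both incoherent, or unlinked and both incoherent. This gives 5·3+13=28 gluings, 6 of them symmetric, hence 17 patterns.

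The total is 37.

**Tori.** Each of An(2) and An(3) determines its parameters up to symmetry, so 2 patterns have two tori. The other 118−27−37−2=52 have one torus. They give eight manifolds: ST, P#ST, L#ST, D(2,3), both D(3,3), Mö(2) and Mö(3).

## 4. The patterns without folds

Suppose E≥2. Colour a smallest edge class red and all other edges blue. The red valence k satisfies 2≤k≤6.

### 4.1. Six blocks

If k=2, the two red edges of the cube are disjoint. They have three possible relative positions, each with two gluings. One of the six cases has folds, and the others are I–V below. Case VI is the class of valence three forming the path 0137.

In each case the two gluings make a solid torus, the *block*, with group ⟨p⟩. The four unglued faces and the partly traced edge classes form a cubic graph on its boundary, the *skeleton*.

| block | gluings | directed edges and their words | edges with trivial word |
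|---|---|---|---|
| I | 03a 12a | 4c→6c, 5c→7c: p² | 45, 67, 46, 57 |
| II | 07° 16° | 2b→5b, 5c→2c, 3b→4b, 4c→3c: p | 23, 45 |
| III | 06a 17a | 2b→2c, 3b→3c, 4c→4b, 5c→5b: p | 23, 45 |
| IV | 03b 17b | 4c→2a, 5c→6a: p; 2b→5b: p² | 26, 46, 45 |
| V | 07− 13− | 4c→5b, 2b→6a: p; 5c→2a: p² | 26, 46, 45 |
| VI | 07− 13+ | 4c→5b, 2b→6a: p²; 5c→2a: p | 26, 46, 45 |

Their stabilisers in the symmetry group of O have orders 4, 8, 8, 2, 2, 2. Each block has 27 completions.

**Lemma 2.** Blocks I and II, with their skeleta, are homeomorphic.

*Proof.* Each skeleton consists of two disjoint curves of winding number two, joined by two arcs. The curves cut the boundary torus into two annuli. If the arcs lay in different annuli, a 4-cycle would have intersection number ±1 with the curves, and so would have odd winding number. But all 4-cycles have even winding number. Hence the arcs lie in one annulus, and this configuration is unique up to homeomorphism of the solid torus. ∎

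So block I contributes patterns but no further manifolds. Its ten completions without folds are:

* boundary Σ₁: 45+ 67±; 47a 56a;
* boundary Σ₁⊔Σ₁: 47b 56b; 47c 56c;
* boundary Σ₂: 46+ 57±; 47a 56b; 47a 56c; 47b 56c.

Blocks II and III have the following eight completions with E=2:

(∗) II 24a 35b; III 24b 35b; and II or III with 24b 35c or 25± 34+.

All other completions without folds appear in Tables A, B and C. The patterns II 24a 35a and V 24b 56b are listed in their equivalent forms III 25° 34° and IV 25+ 46−. Completions of VI with an edge of valence two are listed under IV or V.

### 4.2. The other red graphs

Glued faces have equal red degree in the cube. So each degree occurs an even number of times. For degrees one and two, the pairing of faces determines the gluing map. The parity condition leaves the following graphs.

* k=3: three disjoint edges, or a path.
* k=4: a perfect matching, a square, or two paths.
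* k=5: three paths, one path, a square and an edge, or a tree with two trivalent vertices.
* k=6, up to exchanging the colours: a hexagon, a graph with two vertices of each degree, two paths covering all vertices, or a square and two edges.

Discard the graphs that force a fold or in which a square closes up too early. For the rest, pair faces of equal degree so that the red edges form one class, and trace the blue edges.

We write paths as strings of vertices. The graphs (01,23,45), (01,23,45,67), (102,576), (102,375), (204,01,315), (013267) and (013267,45) give no additional patterns. The others give nos. 10, 36, 40 and 41 of Tables B and C, and the rows of Table A from 3b onwards.

**Table A. The patterns with E=2, other than those from folds and blocks I–III.** Braces denote alternatives.

| row | red graph | patterns | number |
|---|---|---|---|
| 2 | 01, 37 | IV {26+ 45±, 26− 45−, 24a 56a, 24a 56c, 24c 56a}; V {24a 56a, 24a 56b, 24b 56a} | 9 |
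| 3a | 0137 | VI {24a 56a, 24a 56b, 24b 56a} | 3 |
| 3b | 01, 23, 46 | 03a 14c 26+ 57± | 2 |
| 3c | 13, 26, 45 | {07°, 07−} 23− {15− 46−, 14c 56b}; {07°, 07+} 16+ {25+ 34−, 24b 35c} | 8 |
| 4a | 01, 23, 46, 57 | 03a 47b {15+ 26+, 16+ 25+}; 03a 56b 14c 27c; 04+ 15+ 26+ 37+; {07+ 16+, 06c 17c} 25+ 34+ | 6 |
| 4b | 0137, 46 | 13+ {04+ 67+, 06c 47a} {25°, 25+} | 4 |
| 4c | 0137, 26 | 13+ 06b 27c 45± | 2 |
| 4d | 102, 457 | 05c 12c 47c {36a, 36b}; 05c 14a 27b {36a, 36c} | 4 |
| 5a | 0137, 26, 45 | 13+ 46− {02− 57−, 05a 27c} | 2 |
| 5b | 102, 375, 46 | 07+ {12c 34− 56b, 25° 14c 36a, 25° 16+ 34−} | 3 |
| 5c | 013264 | 04+ 12a 36b 57± | 2 |
| 5d | 013764 | 04+ {13+ 67−, 17a 36b} {25°, 25+} | 4 |
| 6 | 1326451 | {07°, 07+} 13− {26− 45−, 24a 56c} | 4 |
| 6 | 2375462 | 01+ 24a {36c 57+, 37− 56b} | 2 |
| 6 | 01320, 04, 37 | 03a 12c 47c {56a, 56b} | 2 |
| 6 | 013264, 57 | 05c 12a 36b 47b | 1 |
| 6 | 013754, 26 | 02− 13+ 46− 57+ | 1 |
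| 6 | 0137, 2645 | 13+ 46+ {02− 57−, 05a 27c}; 14c 36a 05a 27c | 3 |
| 6 | 2013, 4675 | 06c 17c 24b 35b | 1 |
| star | 01320 | 03c 12c 45+ 67± | 2 |

The two star patterns have boundary Σ₂⊔Σ₁. The other 63 have boundary Σ₂.

Tables B and C contain 10 closed patterns, 26 with one torus and 5 with two. Including §3, block I and (∗), we obtain:

* 27+10=37 closed patterns;
* 52+3+26=81 with boundary Σ₁;
* 2+2+5=9 with boundary Σ₁⊔Σ₁;
* 37+5+8+63=113 with boundary Σ₂;
* 2 with boundary Σ₂⊔Σ₁.

By Lemma 1, exactly 56 patterns remain, and they have E=1. This proves the pattern counts of the Theorem.

## 5. Closed manifolds

In a completed block, s and t denote the two added gluings in the order written.

**Table B. Closed patterns without folds.**

| no. | pattern | π₁ |
|---|---|---|
| 1 | II 25° 34° | ℤ/2 |
| 2 | II 25° 34+ | ℤ/2∗ℤ/3 |
| 3 | IV 24b 56b | ℤ/4 |
| 4 | V 26− 45− | ℤ/6 |
| 5 | V 26+ 45− | ℤ/9 |
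| 6 | V 26+ 45+ | ℤ/12 |
| 7 | V 24c 56a | t²=p³, tpT=P; maps onto S₃; H₁=ℤ/4 |
| 8 | VI 24c 56a | t²=p³, tp²T=P²; H₁=ℤ/8 |
| 9 | VI 26+ 45+ | s²=t²=(st)⁻²; H₁=ℤ/2⊕ℤ/6 |
| 10 | 07− 16+ 25+ 34− | binary tetrahedral; H₁=ℤ/3 |

No. 10 is the classical octahedral space, in which opposite faces are glued with a one-sixth turn.

By (F1), nos. 1 and 2 are P and P#L, which already appeared in §3. The groups of nos. 3–10 differ from each other and from those of the eight closed manifolds in §3. Those eight are distinguished by their groups, except for L#L and L#−L. These two differ because L has no orientation-reversing homeomorphism.

**Hence there are exactly 16 closed manifolds. None has group ℤ/5, so L(5,2) does not occur.**

As a check, 23, 8, 4, 1 and 1 of our closed patterns have 1, 2, 3, 4 and 5 vertex classes. These are the numbers found by computer in [P]. The disagreement with [HPP] concerns the identification of the manifolds, not the count of patterns.

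## 6. Toral boundary

Alexander polynomials are computed by Fox calculus. We write Φₙ for the cyclotomic polynomials.

**Table C.** Nos. 11–36 have one torus, and nos. 37–41 have two.

| no. | pattern | relators after elimination | polynomial |
|---|---|---|---|
| 11 | III 25° 34° | pspS | Φ₂ |
| 12 | III 25° 34+ | pspS, tPTptS | Φ₂ |
| 13, 14 | III 23+ 45± | S²PsP, and T²ptp or T²PtP | Φ₆² |
| 15 | II 23+ 45+ | (p²s²)³S³ | Φ₃Φ₆ |
| 16 | II 23+ 45− | (sP²)³S³ | 2Φ₃ |
| 17, 18 | IV 24a 56b; IV 24b 56a | p⁴u³ (u=SP; u=tP) | Φ₆Φ₁₂ |
| 19, 20 | IV 25° 46± | tP³T²P³; TP³t²P³ | Φ₁₈ |
| 21 | IV 25+ 46− | p²(tPt)² | Φ₂² |
| 22 | IV 25− 46+ | p⁴(TpT)² | Φ₈ |
| 23 | V 25+ 46− | [w,Pwp] (w=Pt) | (b₁=2) |
| 24, 25 | V 25− 46± | w³P³ (w=Tp³) | Φ₃ |
| 26 | IV 25+ 46+ | p²t²PtPt² | 2τ²+τ+2 |
| 27 | IV 25− 46− | p⁴T²pTpT² | degree 10 |
| 28 | V 24a 56c | P³tpTPTpt | τ²−4τ+1 |
| 29 | V 25° 46+ | P⁴tPT²Pt | τ²+4τ+1 |
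| 30, 31 | V 25+ 46+; V 25° 46− | P²g²pGpg² (g=t; g=psp) | 2τ²−τ+2 |
| 32 | VI 24a 56c | P³tp²TP²Tp²t | 2τ²−5τ+2 |
| 33 | VI 25° 46+ | P⁵tP²T²P²t | 2τ²+5τ+2 |
| 34, 35 | VI 25+ 46+; VI 25° 46− | Pg²p²Gp²g² (g=t; g=ps) | τ⁴+τ³−τ²+τ+1 |
| 36 | 07− 16+ 24b 35c | tS³tsT³s | τ⁴−τ³−τ²−τ+1 |
| 37 | III 24a 35a | [p,s] | 1 |
| 38 | III 24a 35b | [p,tpTpt] | Φ₆(p) |
| 39 | II 24b 35b | [p²,w²] (w=pT) | (1+p)(1+w) |
| 40 | 05c 12c 47c 36c | pSPSp²SPspsP²s | (1−s)(s−p) |
| 41 | 03c 12c 47a 56b | [sts,tSt] | 1+t+t²+st+t/s |

In nos. 36, 40 and 41, p is the first gluing and s, t are the last two.

**Non-hyperbolic cases.** The groups of nos. 11–25 and 37–39 split over an infinite cyclic subgroup, so these manifolds are not hyperbolic. For most of them the presentation displays the splitting. Nos. 12 and 38 are HNN extensions of the trefoil group ⟨p,u | pup=upu⟩, with u=tPT and u=tpT respectively. In nos. 21 and 22 a square root has been adjoined, since tPt=(tP)²p and TpT=(Tp)²P.

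By (F1), nos. 24 and 25 are spaces D(3,3), already found in §3.

**Hyperbolic cases.** Cut O into four tetrahedra around B₀B₁, named by their equatorial edges. Give opposite edges equal angles. Each triple below lists the angles at B₀B₁, B₀C and B₀A, in units of π/12.

| nos. | 13 | 02 | 57 | 46 |
|---|---|---|---|---|
| 26, 30 | 4,6,2 | 5,6,1 | 5,6,1 | 10,1,1 |
| 27, 28, 29 | 2,9,1 | 7,3,2 | 7,3,2 | 8,1,3 |
| 32, 33 | 8,3,1 | 5,5,2 | 5,5,2 | 6,1,5 |
| 34 | 8,3,1 | 4,5,3 | 4,5,3 | 8,3,1 |
| 36 | 8,2,2 | 4,2,6 | 8,2,2 | 4,6,2 |
| 40, 41 | 6,3,3 | 6,3,3 | 6,3,3 | 6,3,3 |

Every edge sum is 24, so these manifolds are hyperbolic by (F3). By (F1), no. 31 is homeomorphic to no. 30, and no. 35 to no. 34. The polynomials distinguish the resulting nine one-cusped and two two-cusped manifolds.

**Distinguishing the non-hyperbolic cases.** The manifolds ST, P#ST, L#ST, D(2,3), D(3,3), Mö(n) and An(n) have polynomials 1, 2, 3, Φ₆, Φ₃, nΦ₂ and Φₙ, where n=2,3. So only four pairs remain. We use the fact that a word carrying a vertex of O back to itself is peripheral.

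*Nos. 11 and 12.* The first group is solvable. The second contains the trefoil group.

*Nos. 17 and 18.* In H₁=ℤ we have p=3 and u=−4, and the fibre is 12. A generator of the peripheral group modulo the fibre therefore has a class in ℤ/12, well defined up to sign. In no. 17 the word S=up fixes A₀. In no. 18 the word t²P=upu fixes B₀. Neither is a proper power modulo the centre. The classes are ±1 and ±5.

*Nos. 19 and 20.* The subgroup ⟨t,p³⟩ is a trefoil group with meridian p³ and fibre h=t³. The JSJ piece containing ∂M has group K=⟨p,h | [p³,h]⟩. In both patterns p³ and t³p² fix B₀, so the peripheral image in H₁(K) is ⟨3p, h+2p⟩. A homeomorphism preserves this subgroup and the fibres ±3p and ±h. It therefore acts on H₁(K) as ±1. But in H₁(M) we have h=−18p in one case and h=18p in the other.

*Nos. 13 and 14.* These groups consist of two trefoil groups amalgamated along the meridian p. The JSJ piece containing ∂M has group K=⟨p,s³,t³⟩. In both patterns p and s³T³ fix A₀. A homeomorphism permutes the fibre classes ±[s³], ±[t³] in H₁(K) and preserves the peripheral image. So it preserves [s³]−[t³] up to sign. This class vanishes in H₁(M) for no. 14 but not for no. 13.

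Thus there are 8+13=21 non-hyperbolic manifolds with one torus, and 2+3=5 with two.

## 7. Metrics with geodesic boundary

### 7.1. Truncated tetrahedra

Let cᵢⱼ=cosh ℓᵢⱼ>1 for 1≤i<j≤4. Let G be the symmetric matrix with diagonal entries 1 and other entries −cᵢⱼ. Put

Δ=−det G,  D(a,b,c)=a²+b²+c²+2abc−1.

We use the following standard facts [LY, §4], [S]. A truncated hyperbolic tetrahedron with edge lengths ℓᵢⱼ exists exactly when Δ>0. With c=c₁₂, a=c₁₃, b=c₂₃, a′=c₁₄ and b′=c₂₄, its angles are given by

cos θ₁₂ = [c(ab′+a′b)+aa′+bb′−c₃₄(c²−1)] / √(D(a,b,c)D(a′,b′,c)).  (1)

The matrix ∂θ/∂ℓ is symmetric and positive definite, by Schläfli's formula and the strict concavity of volume.

The Gram matrix of the face normals is G⁻¹, normalised to have unit diagonal. Differentiating this relation gives

∂ℓ₁₂/∂θ₁₂ = [ab′+a′b+c(aa′+bb′)]/√Δ.

Let Λ be the sum of the six expressions of this form. It is the trace of ∂ℓ/∂θ, so

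∂θ/∂ℓ ≥ Λ⁻¹·Id.  (2)

Let h be the distance from the truncation triangle at vertex 3 to the opposite face. The distance to the plane of that face gives

cosh²h ≥ Δ/D(a′,b′,c).

If θ₁₂ is obtuse, the plane through edge 12 perpendicular to face 123 separates the triangle from that face. In this case we also have

cosh²h ≥ D(a,b,c)/(c²−1).

For a triangulation, let κ be the minimum, over all truncation triangles, of the lower bounds so obtained.

A *return path* is a geodesic arc perpendicular to ∂M at both ends, as in Kojima's work [K].

**Lemma 3.** A return path that is not an edge of the triangulation has cosh(length) ≥ 2κ−1.

*Proof.* The path starts perpendicular to a truncation triangle, so it cannot cross the three adjacent faces. If it reaches another truncation triangle of that tetrahedron, it is their common perpendicular, which is an edge. Otherwise it reaches the opposite face.

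The same holds from the other end. These two initial segments cannot overlap, since the whole path would then lie in one tetrahedron. So its length is at least 2 arccosh √κ. ∎

### 7.2. Existence

A regular truncated octahedron with dihedral angle θ<π/2 has edges of cosh-length x=(1+cos θ)/(2cos θ) and axes of cosh-length 2x+1. Taking θ=π/6 gives a metric for every pattern with E=1. Taking θ=π/3 gives one for every pattern in the rows labelled 6. After subdivision around an axis, κ=x+1>2.

For the other rows of Table A, except the star, cut O into four tetrahedra around the axis shown below. Give the blue edges, the red edges and the axis cosh-lengths x, y and z. The three angle sums depend only on the row.

| row | axis | x | y | z |
|---|---|---|---|---|
| 2 | B | 1.22910 | 4.8136 | 8.1455 |
| 3a | B | 1.24316 | 4.5946 | 5.4457 |
| 3b | A | 1.27179 | 2.8600 | 2.8600 |
| 3c | A | 1.27864 | 2.4409 | 3.9040 |
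| 4a | C | √7/2 | 2 | 2√7 |
| 4b | B | 1.30629 | 2.1205 | 3.6164 |
| 4c | B | 1.30446 | 2.1491 | 4.5245 |
| 4d | B | 1.29653 | 2.2964 | 3.5931 |
| 5a | B | 1.39094 | 1.6783 | 4.2373 |
| 5b | B | 1.38646 | 1.6921 | 3.6370 |
| 5c, 5d | A | 1.37018 | 1.7417 | 3.9193 |

Substitution gives three facts.

1. Each angle sum is within 0.03° of 360°.
2. Each tetrahedron has Λ<30, and Δ exceeds a quarter of the sum of its positive monomials.
3. We have κ>1.4 in rows 2 and 3a, and κ>1.96 in the other rows.

For example, formula (1) gives the following sums for row 3a, in degrees:

* axis: 108.856+2(81.361)+88.415=359.993;
* red: 2(70.715+66.091)+86.387=359.999;
* blue: 4(19.436)+58.001+2(13.747+20.343+32.101+37.274+8.659)=359.993.

We now pass to exact solutions. In the space of the three lengths, take the ball of radius 0.01 about the tabulated point. On this ball a monomial of degree d in x, y, z changes by a factor between e^(−0.01d) and e^(0.01d). By fact 2, Δ keeps at least 0.72 of its value, and Λ<37.

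Let Θ be the vector of the three angle sums, each reduced by 2π. Each edge class contains at least four edges of tetrahedra. So (2) gives ∂Θ/∂ℓ ≥ (4/37)·Id. At the boundary point in the unit direction ν, fact 1 now gives

⟨Θ,ν⟩ ≥ 0.04/37 − √3·0.00053 > 0.

By Brouwer's theorem, Θ vanishes somewhere in the ball. Hence all 63 patterns are hyperbolic.

On the same ball, the rational functions defining κ fall by less than 10%. So the exact metrics have κ>1.25 in rows 2 and 3a, and κ>1.75 in the other rows. Call a return path *short* if its cosh-length is below 2.5. Lemma 3 gives the following.

**Proposition 4.** In every row except the star, the blue edge is a shortest return path. It is the unique shortest one if k<6. Its cosh-length is below 1.257 exactly in rows 2 and 3a. In row 3b it is the only short return path. In rows 3c–6, and when E=1, the short return paths are exactly the edges of O. ∎

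### 7.3. The eight patterns (∗)

The faces 0, 1 form a quadrilateral, as do the faces 6, 7. Replace the diagonals 01 and 67 by the other diagonals. Both new diagonals join A₀ to A₁, and they bound a bigon that cuts O into two tetrahedra. In M the bigon becomes a surface F, which is a Möbius band for II and an annulus for III.

The complement of F consists of two truncated tetrahedra, each with one edge removed. Their other ten edges form the blue class. Give the removed edges length zero, so that they become annular cusps, and give the blue edges cosh-length x. By (1), the blue angle sum is

8 arccos(1/√(2x−1)) + 2 arccos[(2x²−x+1)/((x+1)(2x−1))].

This tends to 0 as x→1 and exceeds 2π at x=3/2. So the complement of F has a finite-volume hyperbolic metric with geodesic boundary and annular cusps. In particular it is acylindrical relative to those cusps, and the characteristic submanifold of M is a neighbourhood of F.

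Thus M is non-hyperbolic and is none of the Kᵢ. Moreover Δ=8x²(x+1), which gives κ>3. So the blue edge is the unique shortest return path in the complement of F. By (F1) and (F2), every homeomorphism between these eight manifolds preserves the blue edge up to isotopy.

## 8. Recovering the pattern

Let H be a handlebody, γ a system of curves on ∂H, and 𝒟 a system of discs cutting H into a ball. Let Γ be the graph whose vertices are the two sides of each disc and whose edges are the arcs of γ. The next lemma is a form of Whitehead's argument [W].

**Lemma 5.** Suppose that Γ has no loops, that Γ−v is 2-edge-connected for every vertex v, and that every cut of at most three edges isolates one vertex. Then every essential disc meeting γ at most three times is parallel to a disc of 𝒟. Hence (H,γ) determines the discs of degree three.

*Proof.* Minimise the intersection of such a disc with 𝒟, without increasing its intersection with γ. If the intersection is nonempty, there are two outermost subdiscs. One of them has a boundary arc that meets γ at most once and has both ends on one vertex v.

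Since Γ−v is 2-edge-connected, one side of this arc contains no other vertex. Since there are no loops, pushing the arc across that side adds no intersections with γ. This contradicts minimality.

So the disc misses 𝒟. It defines a cut of at most three edges, and therefore encircles one vertex. ∎

**E=1 and rows 3c–6.** By Proposition 4, an isometry preserves the edges of O. Remove them and apply Lemma 5 to the cube graph. The faces are preserved as well, so the patterns are equal.

Proposition 4 also separates rows 3c–6 from row 3b, and both from rows 2 and 3a.

**Rows 2 and 3a, and the patterns (∗).** Remove the blue edge, which we know is preserved. The result is a genus-three handlebody. Cut it along the two added face pairs and a meridian disc of the block, whose sides we call p⁻ and p⁺. The graph Γ is as follows.

* For II and III, it consists of the edges 23 and 45, with each of p⁻, p⁺ joined to all four faces.
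* For IV–VI, it consists of the path 2645, with p⁻ joined to 2, 4, 5, with p⁺ joined to 2, 5, 6, and with one or two edges p⁻p⁺.

Lemma 5 applies to these graphs. So a homeomorphism of manifolds gives a homeomorphism of blocks carrying one completion to the other. On the skeleton it preserves all cyclic orders or reverses them all. It also preserves the words of all cycles or inverts them all.

The five blocks are different. Skeleton III has loops, and skeleton IV is a complete graph. In II, V and VI the 4-cycles have winding numbers {0,2}, {2,3,4} and {1,3,5} respectively. It remains to show that self-homeomorphisms of a block identify no further completions.

*Block II.* A map of the skeleton is determined by its orientation sign and by the image of 2a, for which there are four choices. All eight maps are symmetries of O.

*Block III.* Sixteen maps preserve or reverse all cyclic orders. The one that fixes one component and exchanges the ends of the other inverts the words on just one component, so it is excluded. At most eight maps remain, and they are the symmetries of O.

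*Block IV.* The three 4-cycles have winding numbers 0, 2 and 4. The triangles containing the edge 46 have winding number 1, and the others have winding number 3. So the path 2645 is preserved. Its reversal is a symmetry of O.

*Blocks V and VI.* There are four orientation-preserving maps, and they respect winding numbers. They are generated by the symmetry of O and an involution (24)(56). By the observation in the proof of Lemma 1, this involution preserves each completion in Table A.

An orientation-reversing map is one of these four composed with the exchange of both pairs of parallel edges. That exchange swaps the 4-cycles of least and greatest winding number, so it is excluded.

Hence these twenty patterns give twenty distinct manifolds.

**Row 3b.** Remove the blue edge. Let q and s be the gluings 14c and 26+, and cancel 03a against the red relator. Before faces 5 and 7 are glued, we have a genus-two handlebody. Its skeleton is the edge 57 with a loop at each end. The loops have words α=QsQ² and β=S²qS.

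The graph Γ is a triangular prism with two edges doubled, so Lemma 5 applies. Orientation-preserving maps of the skeleton preserve the gluing 57+. A homeomorphism between the two manifolds would therefore give an automorphism of the free group ⟨q,s⟩ taking (α,β) to (α⁻¹,β⁻¹) or to (β,α). The substitution q↦S, s↦Q takes (α,β) to (β⁻¹,α⁻¹), so we may assume the first case.

This automorphism acts as −1 on homology. By Nielsen's theorem Out(F₂)=GL₂(ℤ), it is the inversion of both generators followed by conjugation by some g. The inversion takes α to Qα⁻¹q and β to sβ⁻¹S. So gQ∈⟨α⟩ and gs∈⟨β⟩, and hence qs∈⟨α⟩⟨β⟩. In homology this reads

(1,1)=m(−3,1)+n(1,−3),

which has no integer solution. The two manifolds are distinct.

**The star.** Subdivide O around C₀C₁. In each tetrahedron put the angle π/2 on the axis, π/8 on the other two edges at C₁, and π/4 on the remaining three edges. By (F3), both manifolds are hyperbolic.

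With generators p, q, s, t in the order written, one relator is [p,q]. The other is S²pTsqt² or S²pT²sqt. The set of characters π₁M→ℂ* at which the Fox matrix has rank at most one is an invariant of the group.

This set contains the curve p=q=1. Elsewhere it is defined by the vanishing of the s- and t-derivatives of the second relator. Eliminating p and q gives, respectively,

(s−t)(s+t+st)=0  and  s²=t(1+s)(1+t).

The first curve has two components and the second is irreducible. So the two manifolds differ.

**Conclusion.** For the boundaries Σ₃, Σ₂⊔Σ₁ and Σ₂ we have found 56, 2 and 63 distinct hyperbolic manifolds. The non-hyperbolic manifolds with boundary Σ₂ are K₁,…,K₈ and the eight manifolds (∗), sixteen in all. Together with §§4–6, this proves the Theorem. ∎
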